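\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\ee}{\mathrm e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Leading Constants for Bi-Criteria $k$-Means++}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-means++ when it samples $k+\Delta$ centers and is compared with the best $k$ centers. For Euclidean $k$-means, Kaplan and Naori placed its approximation ratio between $2B$ and $2.618B$, where $B=B_{k,\Delta}$ is an explicit function of order $\log(2+k/(\Delta+1))$. Reddy found the exact ratio for $\Delta=0$.

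We prove the upper bound $\frac52B$ for every $k$ and $\Delta$. No smaller constant works for all $k$ and $\Delta$. We then show that the ratio is $2B+o(1)$ whenever $k/(\Delta+1)$ tends to $0$ or to infinity, and that this fails in between. For $k$-means in general metrics, the ratio is exactly $4B$ once $k/(\Delta+1)$ exceeds an absolute constant.
\end{abstract}

\section{Introduction}

An instance of $k$-clustering consists of a finite multiset of points in a metric space, an integer $k\ge1$, and an exponent $\ell>0$. The cost of a point is the $\ell$th power of its distance to the nearest center, and one seeks $k$ centers of minimum total cost. Taking $\ell=1$ gives $k$-median, and taking $\ell=2$ gives $k$-means.

The $k$-means++ algorithm~\cite{AV} draws its first center uniformly from the input, and every later center with probability proportional to its current cost. Suppose that it draws $k+\Delta$ centers, where $\Delta\ge0$. We write $\AR$ for the supremum, over all inputs, of its expected cost divided by the optimal cost with $k$ centers.

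Kaplan and Naori~\cite{KN} identified the function $B=B_{k,\Delta}$ that governs this ratio. It equals $1+H_{k-1}$ for $\Delta=0$, where $H_j$ is the $j$th harmonic number. For $\Delta\ge1$ they showed that
\begin{equation}\label{eq:B}
0\le 1+W_0\Bigl(\frac{k-1}{\ee\Delta}\,\ee^{1/(2\Delta)}\Bigr)-B\le\frac1\Delta ,
\end{equation}
where $W_0$ is the Lambert function. They proved that $\AR=2B$ for metric $k$-median. For $k$-means their bounds leave a gap: $2B\le\AR\le\frac{3+\sqrt5}2B$ in Euclidean space, and $4B\le\AR\le4.383B$ in general metrics. They also showed that their balancing technique cannot improve the Euclidean constant.

Reddy~\cite{Red} settled Euclidean $k$-means for $\Delta=0$. In particular, $\AR=2B$ for $k\ge19$. This leaves open the Euclidean constant with extra centers, and the metric constant for every $\Delta$.

\subsection{Our Results}

For Euclidean $k$-means we prove (Theorem~\ref{thm:uniform}) that
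\[
\AR\le\tfrac52B\qquad\text{for all }k\ge1\text{ and }\Delta\ge0 .
\]
Equality holds for $k=2$ and $\Delta=0$~\cite{KN,Red}, so this is the optimal constant in the main theorem of~\cite{KN}. It improves the best known bound for every $k\ge2$ and $\Delta\ge1$. With $10\%$ extra centers, the guarantee drops from $5.7$ to $5.45$.

At both ends of the range of $\Delta$, the correct constant is $2$. Theorems~\ref{thm:few} and~\ref{thm:many} give, for an absolute constant $K_0$,
\[
2B\le\AR\le2B+2\min\Bigl\{14,\ \frac{K_0}B,\ \frac{k+1}{\Delta+1}\Bigr\}.
\]
One might hope that $\AR=2B$ for all large $k$, as in the case $\Delta=0$. This is false: the last error term has the right order when $\Delta/k$ exceeds a constant (Theorem~\ref{thm:gap}).

In general metrics with $1<\ell\le2$, we prove that $\AR=2^\ell B$ exactly whenever $k\ge K_\ell(\Delta+1)$, where $K_\ell$ depends only on $\ell$ (Theorem~\ref{thm:few}). This is new even for $\Delta=0$. Our constants $K_0$ and $K_\ell$ are very large, and we have not optimized them.

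Finally, Kaplan and Naori ask whether $k$-median++ with one extra center does better in Euclidean space than in general metrics. Theorem~\ref{thm:small} shows that any advantage vanishes as $k$ grows. Together, the results determine $\AR$ up to an additive $o(1)$ for every $0<\ell\le2$, in both settings, as $k/(\Delta+1)\to\infty$.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\hline
Objective & Range & Bounds of~\cite{KN} & This paper\\\hline
Euclidean $k$-means & all $k,\Delta$ & $[2B,\,2.618B]$ & $[2B,\,2.5B]$\\
Euclidean $k$-means & $k/\Delta\to0$ or $\infty$ & $[2B,\,2.618B]$ & $2B+o(1)$\\
Metric $k$-means & $k\ge K_2(\Delta+1)$ & $[4B,\,4.383B]$ & $4B$\\
Metric $k$-means & $k/\Delta\to0$ & $[4B,\,4.383B]$ & $4B+o(1)$\\
Euclidean $k$-median & $k/\Delta\to\infty$ & $[\sqrt2B,\,2B]$ & $2B-o(1)$\\\hline
\end{tabular}
\caption{Bounds on $\AR$. The Euclidean rows concern $\Delta\ge1$.}
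\end{table}

\subsection{Overview of the Analysis}

A bad first sample leaves an optimal cluster expensive, but an expensive cluster is likely to be sampled again. Reddy~\cite{Red} used this \emph{repair} effect for $\Delta=0$. The difficulty with extra centers is that the price of a wasted sample, in the potential of~\cite{KN}, can move up as well as down. We handle this in two ways.

\paragraph{Probation.}
Balancing~\cite{KNR,KN} either accepts a sample or counts it as wasted. We add a third option. The cluster receives a hidden random label that says whether it still counts as unsampled, and we average the potential of~\cite{KN} over the labels. The next sample can erase the label, which lets us collect the benefit of repair without knowing the price. This gives the constant $5/2$.

\paragraph{A concave potential.}
To reach the constant $2$, we give each sampled cluster a potential that is concave in the price. Its initial value is bounded by pairing expensive points with cheap ones, an idea taken from~\cite[Section~2.1]{Red}. We use an upper bound on the price whose relative error is $O(1/B)$, and show that this costs only $O(1/B)$ in the ratio. In general metrics there is enough slack to absorb the error completely.

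\subsection{Additional Related Work}

Constant bi-criteria guarantees for $\Delta=\Omega(k)$ go back to Aggarwal, Deshpande, and Kannan~\cite{ADK} and Wei~\cite{Wei}. Makarychev, Reddy, and Shan~\cite{MRS} obtained the logarithmic dependence on $k/\Delta$. They also described the sampling rule by exponential clocks, as we do below. Charging a wasted sample at the average cost of the unsampled clusters comes from Dasgupta's analysis~\cite{Das}.

\section{Preliminaries}

Fix an optimal solution, and let $\phi=\phi(P)$ be the optimal cost of its cluster $P$. Let $C$ be the current set of centers, and let $D(x)$ be the distance from $x$ to $C$.

For $\ell\le2$, the power $\ell/2$ of a metric is a metric. We denote this new metric by $d$, so that all costs are squared distances. If the original metric is Euclidean, then so is $d$~\cite{Sch}. Our upper bounds for Euclidean $k$-means therefore hold for all $\ell\le2$.

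For a cluster $P$, the symbols $\E_x$ and $\E_y$ denote uniform averages over $P$. Put $X_y=|P|D(y)^2$ and $c_{xy}=|P|d(x,y)^2$. The current cost of $P$, its cost after adding $y$, and its cost from $y$ alone are
\[
W=\E_yX_y,\qquad W'_y=\E_x\min\{X_x,c_{xy}\},\qquad w_y=\E_xc_{xy}.
\]
The triangle inequality gives $|\sqrt{X_x}-\sqrt{X_y}|\le\sqrt{c_{xy}}$. In Euclidean space, $w_y=\phi+a_y$, where $a_y=|P|\,\|y-c^*\|^2$ and $c^*$ is the centroid, and $\E_ya_y=\phi$.

The following result is used only for Theorem~\ref{thm:uniform}. It extends from sets to multisets by continuity.

\begin{lemma}[Reddy's Euclidean reset, see {\cite[Section~1.4]{Red}}]\label{lem:reset}
For a Euclidean cluster with $W>0$, we have $\E_yX_yW'_y\le Wg(W)$, where
\[
g(w)=\min\Bigl\{\phi+\frac w2,\ \frac{5\phi w}{w+\frac{14}5\phi}\Bigr\}.
\]
\end{lemma}

For $\Delta\ge1$, the \emph{equal-mass process} of~\cite{KN} starts with $r$ items. When $j$ items are present, a step removes one with probability $j/(j+\Delta)$. Let $J$ be the number left after $s$ steps, and put $R_{r,s}=\E J$ and $p_{r,s}=\E[J/(J+\Delta)]$. By definition, $B=1+R_{k-1,k+\Delta-1}/\Delta$.

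We also use these bounds from~\cite{KN}: $\AR\ge2^\ell B$ in general metrics; $\AR\ge2B$ in Euclidean space if $\ell=2$ or $\Delta=0$; and $\AR\le2B$ if $\ell\le1$.

\section{Repairing a Single Cluster}

\subsection{Balancing with Probation}\label{sec:probation}

In this subsection $P$ is Euclidean and $\sigma=\frac52\phi$. A triple $(w,v,z)$ with $w,v>0$ and $0\le z<1$ is \emph{admissible} if
\begin{align}
&v\le w\quad\text{and}\quad zv\le w-g(w),\qquad\text{or}\label{eq:adm1}\\
&v>w,\quad zv\le w,\quad\text{and}\quad zv^2+\frac{z(v-w)^2}{4(1-z)}\le w\bigl(w-g(w)\bigr).\label{eq:adm2}
\end{align}
Suppose that $y\in P$ is sampled, and write $w=W'_y$ and $e=w-\sigma$. There are three kinds of \emph{actions}, each with a \emph{weight} $z$ and a \emph{loss}. Section~\ref{sec:uniform} explains their meaning.
\begin{itemize}
\item \emph{Settle}: weight $0$ and loss $e$.
\item \emph{Ignore}: weight $1$ and loss $0$.
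\item \emph{Probation}, with an admissible triple $(w,v,z)$ such that $e\le v\le W-\sigma$: weight $z$ and loss $e-z\omega$, where $\omega=v-\frac15\bigl(\sigma-(w-v)_+\bigr)$.
\end{itemize}
A \emph{plan} assigns a possibly random action to every $y$. Let $Z$ and $L$ be the expectations of $X_y$ times the weight and of $X_y$ times the loss, over a uniform $y$ and its action.

\begin{lemma}\label{lem:plan}
In every state there is a plan with $Z=\min\{W,\sigma\}$ and $L\le0$.
\end{lemma}

\begin{proof}
If $W\le\sigma$, ignore every sample. If $\phi=0$, settle every sample. Otherwise scale so that $\phi=1$. It suffices to achieve $Z\le\sigma$ and $L\le0$, since mixing with the plan that always ignores then raises $Z$ to $\sigma$.

The plan that always settles has $Z=0$ and loss $L_0\le W(g(W)-\frac52)$. This finishes the case $W\le3$. For $W>3$ we have $L_0\le\sigma(W-3)$, by the first term of $g$ when $W\le5$ and by the second when $W\ge5$. Call a plan \emph{efficient} if each of its actions has loss at most $e-z(W-3)$. An efficient plan with $Z\ge\sigma$ proves the lemma: mixing it with settling until $Z=\sigma$ gives $L\le L_0-\sigma(W-3)\le0$.

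\paragraph{The case $3<W<19/6$.}
Settle if $e\le0$, and ignore if $e\ge\frac16$. Otherwise use probation with $v=\frac12$ and $z=\frac52e$. Here $\omega\ge\frac25$, and \eqref{eq:adm1} holds because $\frac54e\le\frac12e+\frac14$. This plan is efficient and has $L\le0$, so we are done whatever the value of $Z$.

\paragraph{The case $W\ge19/6$.}
We define a plan for each $v\in[\frac23,W-\sigma]$. Put $t=v-\frac12-e$, so that $w=v+2-t$. Ignore if $t<0$, and settle if $t\ge v/4$. Otherwise use probation with
\[
z=\Bigl(1-\frac{4t}v\Bigr)\frac{v+1}{v+1+2(2-t)_+},\qquad\text{for which}\qquad\omega=v-\frac12+\frac{(2-t)_+}5 .
\]
At $t=0$ we also allow any mixture with ignoring. The plan for $v=W-\sigma$ is efficient.

We check admissibility. For $t\le2$, condition~\eqref{eq:adm1} follows from
\[
\frac{(v-4t)(v+1)}{v+5-2t}\le w-\frac{5w}{w+2.8}.
\]
At $t=0$ the right side is $(v^2+1.8v-0.4)/(v+4.8)$, so the inequality holds. As $t$ grows, the right side falls at rate at most $1$, and the left side at rate $(v+1)(2v+20)/(v+5-2t)^2\ge1$. For $t>2$ we have $zv=v-4t\le w$, and the left side of the last inequality in~\eqref{eq:adm2} is at most
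\[
(v-4t)\Bigl(v+\frac t{16}\Bigr)\le v^2-\frac{63}{16}vt\le v^2-v(2t+1)\le w(w-5)\le w(w-g(w)).
\]

Put $\Lambda=0.9v-0.6$ and $\mu=\frac52\Lambda$. We claim that
\begin{equation}\label{eq:lagrange}
L+\Lambda Z\le\Lambda\sigma .
\end{equation}
The loss plus $\Lambda$ times the weight is a nondecreasing function $h(e)$. It equals $e$ up to $e=\mu/3$, equals $\Lambda$ from $e=v-\frac12$ on, and is linear in between. If $\Lambda=0$, then $h\le0$ and the claim follows. Otherwise, for all $e\ge-\frac32$,
\[
\frac{h(e)}{\mu-h(e)}\le\frac{3(e+\frac12)}{2\mu+3}.
\]
Indeed, equality holds at $e=-\frac32$, $\mu/3$, and $v-\frac12$, and the left side is convex between these points and constant after them.

Since $e\le a_y-\frac32$, the numbers $h_y=h(a_y-\frac32)$ satisfy $L+\Lambda Z\le\E_yX_yh_y$. The last display gives $\E_y[h_y/(\mu-h_y)]\le0$. Let $X_*=|P|D(c^*)^2$. Completing the square gives
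\[
X_yh_y\le\mu\bigl(\sqrt{X_y}-\sqrt{X_*}\bigr)^2+\frac{\mu h_y}{\mu-h_y}X_*\le\mu a_y+\frac{\mu h_y}{\mu-h_y}X_* .
\]
Averaging over $y$ proves~\eqref{eq:lagrange}.

If $Z\ge\sigma$ at $v=W-\sigma$, we are done by efficiency. If $Z\le\sigma$ at $v=\frac23$, we are done by~\eqref{eq:lagrange} with $\Lambda=0$. Otherwise some plan in between has $Z=\sigma$, because $Z$ is continuous in $v$ apart from jumps that the mixtures at $t=0$ fill. That plan has $L\le0$ by~\eqref{eq:lagrange}.
\end{proof}

\subsection{The Repair Potential}\label{sec:potential}

We now choose a different $\sigma$. Let $\gamma=2$ for Euclidean $k$-means, and $\gamma=2^\ell$ for general metrics with $1<\ell\le2$. Put $\sigma=\gamma\phi$.

\begin{lemma}\label{lem:profile}
There is $\kappa\le1$ such that $\tau=\kappa\sigma/2$ satisfies $\E_y\max\{w_y-\sigma,-\tau\}\le0$ for every cluster. In general metrics, $\kappa<1$ and $\kappa$ depends only on $\ell$.
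\end{lemma}

In Euclidean space this is the centroid identity, with $\kappa=1$. The metric case is proved in Appendix~\ref{app}.

Let $I=\{x\in P:w_x\le\sigma\}$, and let $V$ be the current cost of $I$. A sample from $I$ brings the cost of $P$ to at most $\sigma$. Let $f(t)=(1-\ee^{-t})/t$, with $f(0)=1$. For a \emph{budget} $b\ge0$ and a \emph{price} $u\ge0$, define
\[
\Psi(C;b,u)=W+b\sigma+\psi,\qquad
\psi=\begin{cases}b(W-\sigma),&W\le\sigma,\\ \min\{u,\ b(W-\sigma)f(bV/u)\},&W>\sigma.\end{cases}
\]
The minimum is $0$ when $u=0$. We have $W\le\Psi\le(1+b)W$, and $\Psi$ is concave and nondecreasing in each of $b$ and $u$.

Adding centers does not increase $\psi$ or $\Psi$. To see this, note that adding centers decreases both $V$ and $W-V$, and that $\partial_W\psi\ge0$. Where $0<\psi<u$, the inequality $-f'\le f^2$ gives $(\partial_W+\partial_V)\psi\ge bf\cdot(1-\psi/u)\ge0$. Elsewhere this derivative is $b$ or $0$.

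The next lemma bounds the potential created by the first sample. We write $\psi_y$ and $\Psi_y$ for the values at $C\cup\{y\}$.

\begin{lemma}\label{lem:first}
For all $b,u\ge0$ the following hold.
\begin{enumerate}
\item[(a)] $\E_yX_y\psi_y\le2\tau u$.
\item[(b)] $\E_yX_yW'_y\le3\sigma W$.
\item[(c)] If $b\ge2\cdot10^6$, $\chi>0$, and $\zeta=(1/\chi-1+8/b)_+\le\frac14$, then
\[
\E_yX_y\Psi_y\le(1+4\zeta^2)(1+b)\sigma W+2\chi\tau u .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (a) and (b)]
By continuity, assume $b,u>0$. Let $e_y=(w_y-\sigma)_+$ and $Q=\E_ye_y$. If $Q=0$, all three parts are immediate. Otherwise Lemma~\ref{lem:profile} gives numbers $0\le\delta_x\le\min\{\tau,(\sigma-w_x)_+\}$ with $\E_x\delta_x=Q$. For $y\notin I$ put
\[
X_0=\frac{\E_x\delta_xX_x}Q,\qquad Y_y=\frac{\E_x\delta_xc_{xy}}Q,\qquad t_y=\frac{bQY_y}{\tau u}.
\]
Minkowski's inequality gives $\sqrt{X_y}\le\sqrt{X_0}+\sqrt{Y_y}$.

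The cost of $I$ from $y$ alone is at least $QY_y/\tau$, and $f$ is decreasing. Comparing $C\cup\{y\}$ with $\{y\}$, we get $\psi_y\le be_yf(t_y)$ for $y\notin I$, and $\psi_y\le-b\delta_y$ for $y\in I$. Hence
\begin{equation}\label{eq:transport}
\E_yX_y\psi_y\le b\,\E_y\bigl[e_y\bigl(f(t_y)X_y-X_0\bigr)\bigr].
\end{equation}
Now $f(t)\le1/(1+t/2)$ and $X_y\le(1+t_y/2)(X_0+2Y_y/t_y)$. So the right side is at most $\E_y[2be_yY_y/t_y]=2\tau u$, which proves (a).

Part (b) is trivial if $W\le\sigma$. Otherwise, $\sqrt{X_y}\le\sqrt W+\sqrt{w_y}$ gives $X_y\le2W+2\sigma+2e_y$. Thus for every $v\ge0$,
\begin{equation}\label{eq:cap}
X_y\min\{e_y,v\}\le(2W+2\sigma+2v)\,e_y .
\end{equation}
Taking $v=W-\sigma$ gives $X_y(W'_y-\sigma)\le4We_y$. Since $Q\le\tau\le\sigma/2$, this proves (b).
\end{proof}

Part (c) is proved in Appendix~\ref{app}. The following lemma handles all later samples.

\begin{lemma}\label{lem:later}
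For all $C,b,u$ there is $a\ge0$ with the following property. If $(b-1)_+\le\tilde b\le b$ and $\bar\Psi=\Psi(C;b,u)-(b-\tilde b)a$, then
\[
\Psi(C;\tilde b,u)\le\bar\Psi\qquad\text{and}\qquad\E_yX_y\bigl(\Psi(C\cup\{y\};\tilde b,u)-\bar\Psi\bigr)\le-u(W-a)_+ .
\]
\end{lemma}

\begin{proof}
If $W\le\sigma$, take $a=W$ and use monotonicity. If $W>\sigma$ and $\psi=u$, take $a=\sigma$. Then $\bar\Psi=W+\tilde b\sigma+u$, and by Lemma~\ref{lem:first}(a) the average is at most $\sigma u-Wu$.

In the remaining case take $a=\partial_b\Psi=\sigma+(W-\sigma)\ee^{-bV/u}$. The first claim is concavity. By monotonicity, every $y$ then contributes at most $0$ to the average. Since $b-\tilde b\le1$, we have $\bar\Psi\ge(1+\tilde b)\sigma+\psi$, while a sample from $I$ leaves potential at most $(1+\tilde b)\sigma$. The average is therefore at most $-V\psi=-u(W-a)$.
\end{proof}

\section{Analysis of the Sampling Process}

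\subsection{The Equal-Mass Coefficients}

Consider a state with $r$ clusters still to be hit and $s$ samples left, where $m=r+\Delta-s\ge0$. For $\Delta\ge1$, the payment function of~\cite{KN} has coefficients
\[
\alpha=mp_{r,s},\qquad b=(R_{r,s}-mp_{r,s})/\Delta .
\]
For $\Delta=0$ we put $\alpha=m$ and $b=H_r$. In both cases $\alpha\ge0$ and $0\le b\le r$, where $b\ge0$ holds because $J+\Delta\ge m$. After the first center, $\alpha=0$ and $b=B-1$. When $s=0$, we have $\alpha=r$.

One prime denotes the value at $(r,s-1)$, after a \emph{miss}. Two primes denote the value at $(r-1,s-1)$, after a \emph{hit}.

\begin{lemma}\label{lem:coef}
For $r,s\ge1$ there are $c\ge0$ and $0\le\nu\le\frac14$ such that $c+2\Delta\nu\le1$ and
\[
\alpha'=\alpha+c+2\Delta\nu,\qquad b'=b-\nu,\qquad\alpha''=\alpha-\frac{\Delta^2\nu}r,\qquad b''=b-\frac cr .
\]
Moreover, $c(1-\frac1r)\ge1-\frac6{1+b}$, and $\Var J\le\Delta b$ when $\Delta\ge1$.
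\end{lemma}

\begin{proof}
For $\Delta=0$ take $c=1$ and $\nu=0$, and note that $1/r\le2/(1+b)$. Let $\Delta\ge1$. Conditioning on the last step gives $R'-R=p'$. Conditioning on the first step gives $r(R-R'')=\Delta(R'-R)$, and the same relation for $p$. The four identities follow with $\Delta\nu=m(p'-p)$ and $c=p'-\Delta\nu$.

Let $J'$ be the number of items after $s-1$ steps, and let $N=J'+\Delta$. Then $N-1\ge m$, so
\[
0\le\Delta\nu=m\,\E\Bigl[\frac{J'}N\cdot\frac\Delta{N(N-1)}\Bigr]\le\E\Bigl[\frac{J'}N\cdot\frac\Delta N\Bigr]\le\min\Bigl\{p',1-p',\frac14\Bigr\},
\]
where terms with $J'=0$ vanish. This gives the bounds on $c$ and $\nu$, and also $1-c\le2(1-p)$.

Along the equal-mass process, $R$ is a martingale ending at $J$. One step has variance $\Delta p'^2/r\le\Delta p'/(r+\Delta)$. In the same step $b$ falls by $p'/(r+\Delta)$ in expectation, and $b$ ends at $0$. Hence $\Var J\le\Delta b$. Put $\bar N=R+\Delta\ge\Delta(1+b)$. Then
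\[
1-p=\frac\Delta{\bar N}+\frac1{\bar N^2}\,\E\frac{\Delta(J-R)^2}{J+\Delta}\le\frac1{1+b}+\frac b{(1+b)^2}\le\frac2{1+b}.
\]
Thus $c\ge1-4/(1+b)$, and $1/r\le2/(1+b)$ finishes the proof.
\end{proof}

For all $M,A,\bar u\ge0$, the lemma implies
\begin{equation}\label{eq:key}
M\bigl[(\alpha'-\alpha)\bar u+(b'-b)A\bigr]+r\bar u\bigl[(\alpha''-\alpha)\bar u+(b''-b)A\bigr]\le\bar u\,(M-A)_+ .
\end{equation}
Indeed, the left side is affine in $M$ with slope at most $\bar u$. It is nonpositive at $M=0$, and it equals $-\nu(A-\Delta\bar u)^2$ at $M=A$. The case $M\le A$ is the computation of~\cite{KN}.

We also use a consequence of Cauchy--Schwarz. Let $u_1,\dots,u_r\ge0$ have sum $U$ and average $\bar u$. If one of them is removed with probability proportional to its value, then the expected new average is at most $\bar u$. The average of no numbers is taken to be $0$.

\subsection{The Constant $5/2$}\label{sec:uniform}

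\begin{theorem}\label{thm:uniform}
For Euclidean $k$-means, $\AR\le\frac52B_{k,\Delta}$ for all $k\ge1$ and $\Delta\ge0$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:probation}. After the first center, run the algorithm in continuous time, sampling each point $x$ at rate $D(x)^2$. This does not change the distribution of the centers. If the cost reaches $0$, we stop.

Each cluster is \emph{fresh}, \emph{on probation}, or \emph{settled}. The cluster of the first center is settled, and the others start fresh. A sample from a fresh cluster is handled by the plan of Lemma~\ref{lem:plan} for the current state. An ignored sample leaves the cluster fresh.

A cluster on probation keeps its triple $(w,v,z)$, and we put $\varrho=W/w\le1$. If $v\le w$, each sample from the cluster settles it with probability $v/w$. If $v>w$, its next sample settles it, and until then $z$ follows $\dot z=-\varrho z(v-w)$. Decreasing $z$ preserves admissibility.

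\paragraph{The potential.}
Give each cluster on probation an independent label, equal to $1$ with probability $z$ and $0$ otherwise. The labels do not affect the process. Put $a_1=(w-v)_+$, and define $a_0\ge0$ by $za_1+(1-z)a_0=w-zv$. Assign the following values to each cluster.
\begin{center}
\begin{tabular}{lcccc}
\hline
Status & Open & $u_P$ & $A_P$ & $M_P$\\\hline
fresh & yes & $(W-\sigma)_+$ & $\sigma$ & $\min\{W,\sigma\}$\\
probation, label $1$ & yes & $\varrho v$ & $a_1$ & $\varrho a_1$\\
probation, label $0$ & no & $0$ & $a_0$ & $\varrho a_0$\\
settled & no & $0$ & $W$ & $W$\\\hline
\end{tabular}
\end{center}
Always $M_P\le A_P$, and the average of $u_P+M_P$ over the label is $W$. Let $r$ be the number of open clusters, and let $U,A,M$ be the column sums. Each sample removes at most one fresh cluster, so $r+\Delta-s\ge0$ for every labeling. Define
\[
F=\alpha U/r+(1+b)A,\qquad\Phi=\text{the average of $F$ over the labels}.
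\]
Initially $\E\Phi\le\frac52B\cdot\OPT$, since the first cluster has expected cost $2\phi$. At the end $F\ge U+M$, so $\Phi$ is at least the final cost. As $\Phi$ is bounded, it suffices to show that its drift is nonpositive.

Let $F_{\rm miss}$ be $F$ with $s$ replaced by $s-1$. Let $F_{{\rm hit},P}$ be obtained by also closing $P$ and removing $u_P$, with $A$ unchanged. Put
\[
\mathcal V_P=M_P(F_{\rm miss}-F)+u_P(F_{{\rm hit},P}-F).
\]
By~\eqref{eq:key} and the bound on the new average, $\sum_P\mathcal V_P\le0$ for every labeling. We show that the drift caused by $P$ is at most the average of $\mathcal V_P$.

Fix the labels of the other clusters. A sample from $P$ can only lower their costs, which lowers $F$, so we disregard this effect. Write $F_1(u,a)$ for $F$ when $P$ is open with $u_P=u$ and $A_P=a$. Write $F_0(a)$ for $F$ when $P$ is closed with $A_P=a$. These are affine in $a$, with slopes $\beta_1$ and $\beta_0$. A prime again replaces $s$ by $s-1$. Since $\nu\le\frac14$ and $b''\le b$, we have $\beta_1'\ge\frac45\beta_0'$ when $P$ is fresh, and $\beta_0\le\frac54\beta_0'$ when $P$ is on probation. If $P$ is settled, the claim is immediate.

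\paragraph{A fresh cluster.}
An action of weight $z$ leads to potential at most
\[
zF_1'(u_P,\sigma)+(1-z)F_0'(\sigma)+\beta_0'\cdot\text{loss}.
\]
This is clear for settling and ignoring. For probation we use $v\le u_P$ and $a_1\le\sigma$. The excess over the first two terms is then at most
\[
z\beta_1'(a_1-\sigma)+(1-z)\beta_0'(a_0-\sigma)\le\beta_0'\bigl(w-zv-\sigma+\tfrac15z(\sigma-a_1)\bigr)=\beta_0'(e-z\omega).
\]
The plan has $Z=M_P$, $W-Z=u_P$, and $L\le0$. Hence the drift is at most $\mathcal V_P$.

\paragraph{Probation with $v\le w$.}
Here $a_0=w$. The samples that do not settle $P$ arrive at rate $\varrho(w-v)$ and contribute at most the corresponding miss terms of $\mathcal V_P$. Those that settle $P$ arrive at rate $\varrho v$, and leave expected cost at most $g(w)$ by Lemma~\ref{lem:reset}. The drift minus the average of $\mathcal V_P$ is thus at most
\[
\varrho v\bigl[F_0'(g(w))-zF_0'(w-v)-(1-z)F_0'(w)\bigr]=\varrho v\beta_0'\bigl(g(w)-w+zv\bigr),
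\]
which is nonpositive by~\eqref{eq:adm1}.

\paragraph{Probation with $v>w$.}
Here $a_1=0$ and $zv+(1-z)a_0=w$. Put $S=z(v-w)^2/(1-z)$. Then $(1-z)\dot a_0=\varrho S$ and $(1-z)a_0^2=w^2-zv^2+S$. Abbreviate $F_1=F_1(\varrho v,0)$ and $F_0=F_0(a_0)$. The drift, including the change in $z$, is at most $\varrho$ times
\[
w\bigl[F_0'(g(w))-zF_1-(1-z)F_0\bigr]-z(v-w)(F_1-F_0)+\beta_0S .
\]
The average of $\mathcal V_P$ is $\varrho$ times
\[
zv\bigl[F_0'(0)-F_1\bigr]+(1-z)a_0\bigl[F_0'(a_0)-F_0\bigr].
\]
The coefficients of $F_1$ and $F_0$ agree in the two expressions. Their difference is
\[
\beta_0'\bigl(wg(w)-(1-z)a_0^2\bigr)+\beta_0S\le\beta_0'\bigl(wg(w)-w^2+zv^2+\tfrac14S\bigr),
\]
which is nonpositive by~\eqref{eq:adm2}.
\end{proof}

\subsection{Few Additional Centers}

We return to discrete time and to the notation of Section~\ref{sec:potential}. A cluster is \emph{covered} once it contains a center. A sample is a miss if its cluster is already covered, and a hit otherwise.

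\begin{theorem}\label{thm:few}
There is an absolute constant $K_0$ such that $\AR\le\gamma(B+\min\{14,K_0/B\})$ for all $k$ and $\Delta$. In general metrics with $1<\ell\le2$, we have $\AR=2^\ell B$ whenever $k\ge K_\ell(\Delta+1)$, for a constant $K_\ell$ depending only on $\ell$.
\end{theorem}

\begin{lemma}\label{lem:reserve}
Let $\eta:[0,\infty)\to[0,\infty)$ be convex and nonincreasing, with right derivative $\dot\eta\ge-1$. Put $\chi(b)=(1+\dot\eta(b))(1-\frac6{1+b})_+$. Suppose that for every cluster, every state, and all $b,u\ge0$,
\begin{equation}\label{eq:reserve}
\E_yX_y\Psi_y\le\bigl(1+b+\eta(b)\bigr)\sigma W+\chi(b)\sigma u .
\end{equation}
Then $\AR\le\gamma(B+\eta(B-1))$.
\end{lemma}

We first deduce the theorem, by making three choices of $\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Take $\eta=14$. Write $\Psi_y=W'_y+(b\sigma+\psi_y)$, and note that $b\sigma+\psi_y\le bW'_y$. Apply Lemma~\ref{lem:first}(a) to a fraction $\chi$ of this term, and Lemma~\ref{lem:first}(b) to everything else. This bounds $\E_yX_y\Psi_y$ by $(3+b+2(1-\chi)b)\sigma W+\chi\sigma u$. Since $(1-\chi)b\le6$, condition~\eqref{eq:reserve} holds.

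For the other two choices, observe that Lemma~\ref{lem:first}(b) gives~\eqref{eq:reserve} wherever $\eta(b)\ge2(1+b)$. Take $\eta(b)=10^{16}/(10^9+b)$. The observation covers $b<2\cdot10^6$. For larger $b$ we use Lemma~\ref{lem:first}(c) with $\chi=\chi(b)$. Here $|\dot\eta|\le0.01$ and $\zeta\le2|\dot\eta|+20/b\le\frac14$. Since $(1+b)|\dot\eta|\le\eta$,
\[
4(1+b)\zeta^2\le32(1+b)\dot\eta^2+6400/b\le0.32\,\eta+6400/b\le\eta .
\]
Thus~\eqref{eq:reserve} holds, and we may take $K_0=10^{16}$.

In general metrics, put $\xi=(1-\kappa)/2>0$ and $\eta(b)=\xi(b_2-b)_+$, with $b_2$ to be chosen. Since $1-\xi>\kappa$, there is $b_1\ge2\cdot10^6$, independent of $b_2$, such that $\kappa/\chi(b)\le1-8/b$ for $b\ge b_1$. For these $b$, Lemma~\ref{lem:first}(c) with $\chi(b)/\kappa$ in place of $\chi$ has $\zeta=0$ and gives~\eqref{eq:reserve}. Choosing $b_2=b_1+2(1+b_1)/\xi$ covers $b<b_1$ by the observation. Hence $\AR\le2^\ell B$ once $B\ge1+b_2$. This holds when $k/(\Delta+1)$ is large, by~\eqref{eq:B} or by $B_{k,0}=1+H_{k-1}$. The matching lower bound is from~\cite{KN}.
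\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reserve}]
Let $r$ be the number of uncovered clusters, $U$ their total cost, and $\bar u=U/r$. Let $M$ be the total cost of the covered clusters. Put $\rho(b)=1+b+\eta(b)$, which is convex and nondecreasing, and define
\[
\Phi=\alpha\bar u+\sum_{P\text{ covered}}\Psi_P(C;b,\bar u)+\rho(b)\sum_{P\text{ uncovered}}\sigma_P .
\]
Lemma~\ref{lem:profile} gives $\E_yw_y\le\sigma$, so initially $\E\Phi\le\gamma\rho(B-1)\OPT$. At the end $\Phi\ge U+M$. When $r=0$, we have $\Phi=M$, which cannot increase. For $r\ge1$, we show that $M+U$ times the expected change in $\Phi$ is nonpositive.

Consider $\alpha\bar u$ together with the clusters that are already covered. These terms are concave and nondecreasing in $\bar u$. A miss does not increase $\bar u$, and a hit does not increase it in expectation. By Jensen's inequality we may therefore hold $\bar u$ fixed. Let $a_P$ be the slopes from Lemma~\ref{lem:later}, and let $A=\sum_Pa_P$. By that lemma, these terms contribute at most the left side of~\eqref{eq:key} minus $\bar u\sum_P(W_P-a_P)_+$. This is nonpositive by~\eqref{eq:key}.

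Now consider an uncovered cluster $P$. A miss does not increase its term. Every hit lowers $\rho$ by at least $\frac cr(1+\dot\eta(b''))$. If $P$ itself is hit, the new price is at most $u=U/(r-1)$, or $u=0$ when $r=1$. By~\eqref{eq:reserve} at $(b'',u)$, the contribution of $P$ is at most
\[
-\sigma U\frac cr\bigl(1+\dot\eta(b'')\bigr)+\chi(b'')\sigma u .
\]
This is nonpositive, because Lemma~\ref{lem:coef} and $b''\le b$ give $Uc/r\ge u(1-\frac6{1+b''})_+$.
\end{proof}

\subsection{Many Additional Centers}

\begin{theorem}\label{thm:many}
For all $k\ge1$ and $\Delta\ge0$, we have $\AR\le\gamma\bigl(1+\frac{k+1}{\Delta+1}\bigr)$.
\end{theorem}

\begin{proof}
We use the total cost $T=M+U$ as the price, and the number $s$ of remaining samples as the budget. With $m$ misses so far, let
\[
\Phi=mT+\sum_{P\text{ covered}}\Psi_P(C;s,T)+(s+3)\sum_{P\text{ uncovered}}\sigma_P .
\]
Since $T$ never increases, we may hold it fixed during a step. Multiply the expected change by $T$. The first term contributes $MT$. By Lemma~\ref{lem:later}, a covered cluster contributes at most $-Ta_P-T(W_P-a_P)_+\le-TW_P$. By Lemma~\ref{lem:first}(a) and~(b), an uncovered cluster contributes at most
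\[
-T\sigma+\bigl(3\sigma W+(s-1)\sigma W+\sigma T\bigr)-(s+2)\sigma W=0 .
\]
So $\Phi$ is a supermartingale. Initially $\E\Phi\le(k+\Delta+2)\gamma\OPT$. At the end $m=\Delta+r$, and $M=T$ if $r=0$. In all cases $\Phi\ge(\Delta+1)T$.
\end{proof}

\subsection{Lower Bounds}

Both constructions add clusters with a single outlier, as in~\cite{MRS}, to the constructions of~\cite{KN}.

\begin{theorem}\label{thm:gap}
There are $c_0,K_3>0$ such that, for Euclidean $k$-means, $\AR\ge2B+c_0k/\Delta$ whenever $k\ge2$ and $\Delta\ge K_3k$.
\end{theorem}

\begin{proof}
Let $s=k+\Delta-1$, and let $q$ be the reciprocal of a large integer. The \emph{hub} consists of $n$ orthogonal vectors of squared length $s/(2n)$. Each of the other $k-1$ clusters lies on its own further axis, with $1/q$ points at coordinate $\sqrt q$ and one point at $2\sqrt q$. Then $\OPT\le s/2+(k-1)q$.

Let $n\to\infty$. In the limit, the first center lies in the hub, whose cost then stays at $s$. In continuous time the other clusters evolve independently. Each starts with cost $1+4q$. At rate $1$ its cost drops to $q$, and at rate $4q$ it drops to $1$. A second sample makes the cost $0$. Its expected cost $h(t)$ at time $t$ is therefore continuous, with
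\[
h(1)=\frac1\ee+q\Bigl(1-\frac1\ee\Bigr)+\frac{4q}\ee+O(q^2).
\]
Since $3/\ee>1$, we can fix $q$ and $\varepsilon>0$ with $h(1)-2q>(1+3\varepsilon)/\ee$.

The algorithm stops no later than the time $\theta$ of the $s$th further sample from the hub. This time is independent of the other clusters, and tends to $1$ in probability as $s\to\infty$. For large $K_3$ we get
\[
\AR\ge2+\frac{(k-1)(\E h(\theta)-2q)}{s/2+(k-1)q}\ge2+(1+2\varepsilon)\frac{2(k-1)}{\ee\Delta}.
\]
By~\eqref{eq:B} and $W_0(x)\le x$, we have $2B\le2+(1+\varepsilon)\frac{2(k-1)}{\ee\Delta}$.
\end{proof}

\begin{theorem}\label{thm:small}
For every $\ell>0$ and $\Delta\ge1$, the Euclidean ratio is at least $2B-O(x^{-1/10}\log x)$ as $x=k/\Delta\to\infty$.
\end{theorem}

\begin{proof}
Put $\varepsilon=x^{-1/10}$, $n=\lceil1/\varepsilon\rceil$, and $h=\lceil\varepsilon k\rceil$, and define $a$ by $2ah(1-3\varepsilon)=\Delta$. Place arbitrarily many points at the origin, and $r=k-1-h$ singletons at orthogonal unit vectors. Add $h$ \emph{groups}, arbitrarily far from these points and from each other. Each group has $n$ coincident points and one more point at distance $a^{1/\ell}$ from them. Then $\OPT\le ha$.

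In the limit, the algorithm samples the origin and then one uniform point from each group, leaving $r+\Delta$ samples. Each group now costs $na$ with probability $1/(n+1)$, and $a$ otherwise. By Chebyshev's inequality, their total cost is at least $2ah(1-2\varepsilon)$ with probability $1-O(\varepsilon)$. In that event it stays at least $\Delta$ as long as at most $N=\varepsilon h/n=\Omega(\Delta x^{7/10})$ further samples fall in groups.

During that period, couple the singletons with the equal-mass process on $r$ items, so that at least as many singletons as items remain. If the period lasts to the end, the cost is at least $\Delta+J$. Otherwise more than $N-\Delta$ singletons remain at the end.

Let $B'=B_{k-h,\Delta}=O(\log x)$. Then $\E(\Delta+J)=\Delta B'$, and $\E(\Delta+J)^2\le2\Delta^2B'^2$ by Lemma~\ref{lem:coef}. Hence
\[
\E\min\{\Delta+J,\,N-\Delta\}\ge\Delta B'-\frac{2\Delta^2B'^2}{N-\Delta}=\Delta B'(1-O(\varepsilon)),
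\]
and $\AR\ge2B'(1-O(\varepsilon))$. Finally, Lemma~\ref{lem:coef} gives $B-B'\le H_{k-1}-H_{k-h-1}=O(\varepsilon)$.
\end{proof}

\section{Discussion}

For Euclidean $k$-means, the best constant that holds for all $k$ and $\Delta$ is $5/2$, and the constant is $2$ at both ends of the range. We have not determined the ratio when $\Delta=\Theta(k)$, where Theorem~\ref{thm:gap} rules out $2B$ as a general formula. Is $\AR\le2B+1$ always? This would be tight at $k=2$ and $\Delta=0$, and Theorem~\ref{thm:uniform} proves it when $B\le2$.

For metric $k$-means, we prove $\AR=4B$ only when $k/(\Delta+1)$ is large, and we know no counterexample for the other values. Our upper bounds also do not cover $\ell>2$, where $d$ need not be a metric.

\appendix

\section{Additional Proofs for the Repair Potential}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:profile} in general metrics]
Let $r_x$ be the distance from $x$ to the optimal center in the original metric. Put $\lambda=(1-2^{-\ell/(\ell-1)})^{1-\ell}<2^{\ell-1}$ and $\tau=\lambda\phi$. Then
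\[
\max\{w_y,\sigma-\tau\}\le\sum_{x\in P}G(x,y),\qquad G(x,y)=\max\{(r_x+r_y)^\ell,\ (2^\ell-\lambda)r_x^\ell\}.
\]
It suffices to show that $G(x,y)+G(y,x)\le2^\ell(r_x^\ell+r_y^\ell)$. If both maxima are attained by their first terms, this is convexity. If both are attained by their second terms, it is trivial. In the mixed case it is the inequality $(r_x+r_y)^\ell\le\lambda r_x^\ell+2^\ell r_y^\ell$, or its mirror image, which is H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}(c)]
We keep the notation of parts (a) and (b), and put $K=10^6$. We first show that
\begin{equation}\label{eq:final}
\E_yX_y(W'_y-\sigma)\le\E_y\bigl[e_y\min\{X_y,KX_0\}\bigr]-QX_0 .
\end{equation}
The points of $I$ contribute at most $-QX_0$ to the left side. If $W\le\sigma$, the other points contribute at most $0$. If $\sigma<W\le KX_0/4$, each of them contributes at most $e_y\min\{X_y,4W\}$ by~\eqref{eq:cap}. Both cases give~\eqref{eq:final}.

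So assume $W>\sigma$ and $X_0<4W/K$. Let $S=\{x:X_x\le2X_0\}$ and $p=|S|/|P|$. From $\sqrt W\le\sqrt{X_x}+\sqrt{w_x}$ we get $\delta_x\le2\sqrt{WX_x}$. By Markov's inequality, $S$ carries at least half of $Q$. Hence $Q\le4pW\sqrt{8/K}\le pW/40$.

If $X_y\ge W/2$ and $x\in S$, then $c_{xy}-X_x\ge X_y-2\sqrt{X_xX_y}\ge W/4$. So for such $y$ we have $W'_y\le w_y-pW/4$. Therefore, for every $y$,
\[
W'_y-\sigma\le\min\Bigl\{e_y,\ W-\sigma+\frac{pW}4\Bigr\}-\frac{pW}4\,\mathbf 1[X_y\ge W/2].
\]
Multiply by $X_y$, average, and apply~\eqref{eq:cap}. The left side of~\eqref{eq:final} is at most $\frac92WQ-pW^2/8\le-WQ/2\le-QX_0$. This proves~\eqref{eq:final}.

Put $\beta=1+b$. We claim that for $y\notin I$, with $t=t_y$ and $f=f(t)$,
\begin{equation}\label{eq:point}
\min\{X_y,KX_0\}+bfX_y\le(1+8\zeta^2)\beta X_0+2\chi bY_y/t .
\end{equation}
Adding~\eqref{eq:transport} and~\eqref{eq:final} then gives
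\[
\E_yX_y\Psi_y\le\beta\sigma W+8\zeta^2\beta QX_0+2\chi\tau u .
\]
Since $QX_0\le\tau W\le\sigma W/2$, part (c) follows.

If $t>6$, use $f\le1/t$ and $X_y\le3X_0+\frac32Y_y$. The left side of~\eqref{eq:point} is at most $(K+b/2)X_0+\frac32bY_y/t$. This suffices, because $b\ge2K$ and $\zeta\le\frac14$ forces $\chi\ge\frac45$.

If $t\le6$, we bound the minimum by $X_y$. By Cauchy--Schwarz and $\sqrt{X_y}\le\sqrt{X_0}+\sqrt{Y_y}$, it suffices to show that
\begin{equation}\label{eq:cs}
\frac b{(1+8\zeta^2)\beta}+\frac t{2\chi}\le\frac b{1+bf}.
\end{equation}
We have $1/f=\frac t2+\frac t2\coth\frac t2$. The partial fraction expansion of $\coth$ gives $x\coth x\ge1+2x^2/(x^2+\pi^2)$. Hence $1+\frac t2+\frac{t^2}{40}\le1/f\le1+t\le7$, and
\[
\frac b{1+bf}-\frac b\beta=\frac{1/f-1}{(1+\frac1{bf})(1+\frac1b)}\ge\Bigl(1-\frac8b\Bigr)\Bigl(\frac t2+\frac{t^2}{40}\Bigr)\ge\frac t{2\chi}-\frac{\zeta t}2+\frac{t^2}{80}\ge\frac t{2\chi}-5\zeta^2 .
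\]
Finally, $\frac b\beta\cdot\frac{8\zeta^2}{1+8\zeta^2}\ge5\zeta^2$ because $\zeta\le\frac14$ and $b\ge16$. This proves~\eqref{eq:cs}.
\end{proof}

\begin{thebibliography}{MRS20}

\bibitem[ADK09]{ADK} A.~Aggarwal, A.~Deshpande, and R.~Kannan. Adaptive sampling for $k$-means clustering. In \emph{APPROX/RANDOM}, pages 15--28, 2009.

\bibitem[AV07]{AV} D.~Arthur and S.~Vassilvitskii. $k$-means++: the advantages of careful seeding. In \emph{SODA}, pages 1027--1035, 2007.

\bibitem[Das13]{Das} S.~Dasgupta. Lecture 3: Algorithms for $k$-means clustering. Lecture notes, UC San Diego, 2013.

\bibitem[KN26]{KN} H.~Kaplan and D.~Naori. Tight bounds for $k$-median++ and improved bounds for $k$-means++. arXiv:2611.18544, 2026.

\bibitem[KNR23]{KNR} H.~Kaplan, D.~Naori, and D.~Raz. Almost tight bounds for online facility location in the random-order model. In \emph{SODA}, pages 1523--1544, 2023.

\bibitem[MRS20]{MRS} K.~Makarychev, A.~Reddy, and L.~Shan. Improved guarantees for $k$-means++ and $k$-means++ parallel. In \emph{NeurIPS}, pages 16142--16152, 2020.

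\bibitem[Red26]{Red} A.~Reddy. The exact approximation ratio of $k$-means++. arXiv:2611.14573, 2026.

\bibitem[Sch38]{Sch} I.~J. Schoenberg. Metric spaces and positive definite functions. \emph{Transactions of the AMS}, 44(3):522--536, 1938.

\bibitem[Wei16]{Wei} D.~Wei. A constant-factor bi-criteria approximation guarantee for $k$-means++. In \emph{NeurIPS}, pages 604--612, 2016.

\end{thebibliography}
\end{document}
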